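\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1:}}

\title{Polyominoes of order five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The order of a polyomino is the least number of its congruent copies that tile
a rectangle. We prove that there is no polyomino of order $5$: if five
congruent rectilinear polygons tile a rectangle, then they are rectangles.
Together with a parity argument, this confirms Danzer's conjecture on
dissections of the square into five congruent pieces for all polygons, convex
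or not, whose angles generate no nontrivial rotation of odd order.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC code: 05B50, 52C20}
\footnotetext{Key words: tilings, polyominoes, odd order, Danzer's conjecture}}

\section{Introduction and main results}

A {\it polyomino} is a finite union of unit lattice squares with connected
interior. Its {\it order} is the least $n$ such that some rectangle can be tiled
with $n$ congruent copies of it, reflections being allowed. Thus rectangles
have order $1$, the L-tromino has order $2$, and the T-tetromino has order $4$.

The notion is due to D. A. Klarner \cite{K}. S. W. Golomb proved in \cite{G1}
that every multiple of $4$ is the order of a polyomino. It is a long-standing
problem whether an odd number greater than $1$ can be an order (see \cite{G2}
and \cite{SW}). Parity alone does not decide this, since nonrectangular
polyominoes may tile a rectangle with an odd number of copies. Fifteen
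L-trominoes do so, Klarner found an example with eleven hexominoes, and M. Reid
\cite{R} gave infinite families of examples. I. N. Stewart and A. Wormstein
\cite{SW} excluded order $3$ by showing that {\it if three congruent polyominoes
tile a rectangle, then they are rectangles.} S. J. Maltby \cite{M} extended this
to more general pieces. To our knowledge no other order has been excluded since.
Here we settle the next odd case.

By a polygon we mean the closed region bounded by a simple closed broken line.
It is {\it rectilinear} if each of its angles is $\pi/2$ or $3\pi/2$.

\begin{theorem}\label{t1}
If a rectangle is tiled with five congruent rectilinear polygons, then the
tiles are rectangles.
\end{theorem}

A polyomino that tiles a rectangle has no holes, as a hole is too small to
contain a tile. So it is a rectilinear polygon, and we obtain the following.

\begin{cor}\label{c1}
There is no polyomino of order $5$.
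\end{cor}

A closely related problem is L. Danzer's conjecture that the only dissection of
the square into five congruent polygons is the one into parallel strips. For
convex pieces it was proved by L. Yuan, C. T. Zamfirescu and T. I. Zamfirescu
\cite{YZZ}. By a computer search, G. L. Maldonado and E. Rold\'an-Pensado
\cite{MR} showed that five or seven congruent convex polygons that tile a
rectangle must be rectangles. Further results on convex pieces are due to
H. Rao, L. Ren and Y. Wang \cite{RRW}. In the convex case the number of vertices
of a piece is bounded in advance, and this is lost without convexity. The next
theorem, which holds for any odd number of tiles, allows us to apply Theorem
\ref{t1} to Danzer's problem.

\begin{theorem}\label{t2}
Let a rectangle be tiled with $g_1T,\ldots,g_nT$, where $n$ is odd, $T$ is a
polygon and $g_1,\ldots,g_n$ are isometries. If the group generated by the
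linear parts of $g_1,\ldots,g_n$ has no nontrivial element of odd order, then
$T$ is rectilinear.
\end{theorem}

\begin{cor}\label{c2}
Let $T$ be a polygon whose angles generate a subgroup of $\RR/2\pi\ZZ$ without
nonzero elements of odd order. If five congruent copies of $T$ tile a rectangle,
then $T$ is a rectangle.
\end{cor}

So, by \cite{YZZ}, Danzer's conjecture holds for these polygons. They include
all polygons whose angles are multiples of $\pi/4$. We do not settle the
conjecture for the remaining polygons, nor the existence of polyominoes of odd
order at least $7$.

The paper is arranged as follows. In Section 2 we prove Theorem \ref{t2}, reduce
Theorem \ref{t1} to polyominoes, and derive two divisibility conditions. Section
3 collects the geometric tools. Some of them are topological and symmetry
arguments in the spirit of \cite{SW}. The most useful one is the profile of a
tile, the function giving the lengths of its parallel sections. If the profiles
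of four tiles have a suitable symmetry, then the fifth inherits it, however
complicated the boundary of the tile is. In Section 4 we show that no tile meets
two opposite sides of the rectangle. Then four different tiles occupy the
corners, and the last two sections treat this situation according to how many
sides of its bounding box a tile contains.

All our parity arguments rest on the following standard fact.

\begin{lemma}\label{l1}
Let $G$ be a finite $2$-group, and let $s=\pm\gamma_1\pm\cdots\pm\gamma_n$, where
$n$ is odd and $\gamma_j\in G$. Then $s$ is invertible in the group algebra
$\QQ[G]$.
\end{lemma}

\begin{proof}
Modulo $2$, the element $s-1$ belongs to the augmentation ideal of
${\mathbb F}_2[G]$, which is nilpotent. So $s$ is invertible modulo $2$, and the
matrix of multiplication by $s$ on $\ZZ[G]$ has odd determinant.
\end{proof}

\section{Reduction to polyominoes}

\begin{proof}[Proof of Theorem \ref{t2}]
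We use an additive function of polygons, similar to the invariants of Hadwiger
and Glur \cite{HG}. Identify the plane with $\CC$. For a polygon $P$, a point
$z$ and a unit vector $\eta$ define $\varphi_P(z,\eta)$ as follows. Orient the
boundary of $P$ counterclockwise, and consider the edges that are parallel or
perpendicular to $\eta$. Then $\varphi_P(z,\eta)$ is the number of such edges
ending at $z$ minus the number of those starting at $z$.

The contribution of an edge is additive under subdivision, and changes sign when
the edge is reversed. Also, $\varphi_P=0$ if and only if $P$ is rectilinear.
Therefore
\begin{equation}\label{e1}
\varphi_{g_1T}+\cdots+\varphi_{g_nT}=0.
\end{equation}

Suppose that $\varphi_T\ne0$. For integers $k,l\ge0$ put
$$\mu_P(\eta)=\sum_z\varphi_P(z,\eta)\,(z\bar\eta)^k(\bar z\eta)^l .$$
The function $\varphi_T$ has finite support, so by polynomial interpolation there
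are $k,l$ such that $\mu_T$ is not identically zero. Fix such a pair with $k+l$
minimal. By minimality, $\mu_{T+c}=\mu_T$ for every $c\in\CC$. If $\gamma$ is a
linear isometry, then $\mu_{\gamma P}(\gamma\eta)$ equals $\mu_P(\eta)$ or
$-\overline{\mu_P(\eta)}$, according as $\gamma$ is a rotation or a reflection.
Let $\nu$ be the real or the imaginary part of $\mu_T$, chosen so that
$\nu(\eta_0)\ne0$ for some $\eta_0$. If $\gamma_j$ is the linear part of $g_j$,
then \eqref{e1} gives
$$\sum_{j=1}^n\ep_j\,\nu(\gamma_j^{-1}\eta)=0$$
for every $\eta$, with fixed signs $\ep_j=\pm1$.

Let $L$ be the group generated by the $\gamma_j$. Then
$f=\sum_{\gamma\in L}\nu(\gamma\eta_0)\gamma$ is a nonzero element of $\RR[L]$,
and $(\sum\ep_j\gamma_j)f=0$. The rotations in $L$ form a finitely generated
abelian group whose torsion subgroup is a $2$-group. Their $2^e$-th powers form a
normal subgroup $H_e$ of $L$ such that $L/H_e$ is a finite $2$-group, and the
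groups $H_e$ decrease to the trivial group. So the image of $f$ in $\RR[L/H_e]$
is nonzero for large $e$. This contradicts Lemma \ref{l1}.
\end{proof}

Corollary \ref{c2} follows from the two theorems. Indeed, let the sides of the
rectangle be parallel to the axes, let $T$ be one of the tiles, and let $H$ be
the multiplicative group generated by $i$ and the numbers $e^{i\alpha}$, where
$\alpha$ runs through the angles of $T$. Taking fourth powers we see that $H$ has
no nontrivial element of odd order. Passing from the boundary of the rectangle
from tile to tile, we find that the direction of every edge belongs to $H$.
Thus the linear parts of the $g_j$ have the form $z\mapsto\lambda z$ or
$z\mapsto\lambda\bar z$ with $\lambda\in H$, and Theorem \ref{t2} applies.

Now let $R=[0,a]\times[0,b]$ be tiled with five congruent rectilinear polygons.
All edges are horizontal or vertical. Write down the order relations (including
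equalities) among the abscissas of the vertices, those among the ordinates, and
the equations stating that the tiles are congruent by isometries with the given
linear parts. This is a system of homogeneous linear equations and strict
inequalities with integer coefficients, so it has an integer solution. Every
solution gives a tiling of a rectangle with five congruent polygons having the
original number of vertices. {\it Hence it is enough to prove Theorem \ref{t1}
when all vertices are lattice points.}

The {\it $x$-range} and the {\it $y$-range} of a polygon are its projections to
the axes, and its {\it box} is their product. A side of the box is {\it full} if
it is contained in the polygon.

\begin{lemma}\label{l2}
Let $a,b$ be integers, and let $R$ be tiled with $g_1T,\ldots,g_nT$, where $n$ is
odd, $T$ is a polygon, and the isometries $g_j$ map $\ZZ^2$ onto itself.
\begin{enumerate}[{\rm (i)}]
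\item $T$ is a union of lattice squares. In particular, $n$ divides $ab$.
\item If $2^e$ divides $a$ and $b$, then it divides the length of every full side
of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M>\max(a,b)$ be a power of $2$. The symmetries of $\ZZ^2$ act on the torus
$\RR^2/M\ZZ^2$ through a finite $2$-group $G$. The indicator functions satisfy
$(\sum g_j)1_T=1_R$ almost everywhere on the torus. By Lemma \ref{l1}, $1_T$ is a
linear combination of the functions $1_{gR}$ $(g\in G)$. These are constant on the
lattice squares, which proves (i).

If $2^e$ divides $a$ and $b$, then in each row and column the squares of $gR$ are
equally distributed among the residue classes modulo $2^e$. So the same is true
of $T$. The squares of $T$ along a full side are consecutive, and (ii) follows.
\end{proof}

\section{Contacts and profiles}

From now on $R=[0,a]\times[0,b]$ is tiled with five congruent polyominoes that
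are not rectangles, and we look for a contradiction. Each tile has $m\ge1$ reflex
vertices and $m+4$ convex vertices. A reflex vertex lies in the interior of the
box of its tile. It belongs to exactly one other tile, and is a convex vertex of
that tile.

We shall often use three consequences of the fact that the interiors of the tiles
are connected and disjoint. Two perpendicular edges cannot cross at a point
interior to both. An edge cannot {\it cross a tile}, that is, run through the
interior of its box from one side to the opposite side. If two tiles are mirror
images in a horizontal or vertical line, then their boxes do not overlap.

A {\it cut} is a horizontal or vertical line that meets the interior of $R$ but
not the interior of any tile.

\begin{lemma}\label{l3}
Let $U$ and $V$ be distinct tiles.
\begin{enumerate}[{\rm (i)}]
\item The boundary of a rectangle containing $U\cup V$ has no four distinct
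points which, in cyclic order, belong alternately to $U$ and $V$.
\item If the $x$-range of $U$ contains that of $V$, then the $y$-range of $V$ does
not contain that of $U$. In particular, $V$ does not lie in the box of $U$.
\item If $U$ meets a side of $R$, then it meets it in a segment. If $U$ meets two
adjacent sides, then it contains their common vertex.
\item There is no cut.
\item The numbers $a/2$ and $b/2$ are not both lengths of full sides.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the arcs joining the two pairs of points through the interiors of
$U$ and $V$ would intersect.

(ii) Apply (i) to the product of the $x$-range of $U$ and the $y$-range of $V$.
For the second statement note that the boxes have equal area.

(iii) (For convex tiles compare \cite[Lemma 5]{MR}.) Take two points of $U$ on
the side or sides in question, and join them by an arc through the interior of
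$U$. This arc and the part $\sigma$ of those sides between the two points enclose
a region lying in the box of $U$. By (ii) the region contains no other tile, and
so $\sigma\subset U$.

(iv) On one side of a cut there would be a rectangle consisting of one or three
tiles. The first is excluded by assumption, the second by \cite{SW}.

(v) Apply (ii) of Lemma \ref{l2} to the largest power of $2$ dividing $a$ and $b$.
\end{proof}

Label the sides of the box of one tile by $S,E,N,W$ in cyclic order, and carry the
labels over to the other tiles by fixed congruences. Let $w$ be the length of $S$
and $N$, and $h$ the length of $W$ and $E$. Two tiles are {\it parallel} if their
sides $S$ are parallel.

The segment in which a tile meets a side of $R$ is called a {\it contact}. We say
that the contact is $S$ if it lies on the side labeled $S$, and similarly for the
other labels. If a label occurs as a contact, then every tile meets the side with
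that label in a single segment.

\begin{lemma}\label{l4}
Suppose that a side of $R$ is met by exactly two tiles, that these are parallel,
and that they do not meet the opposite side. Then both contacts are full sides,
and the two boxes do not overlap.
\end{lemma}

\begin{proof}
We may assume that the tiles $U$ and $V$ have boxes $[0,l]\times[0,k]$ and
$[a-l,a]\times[0,k]$, where $k<b$. We have to exclude $2l>a$. There are four
possibilities for the congruence taking $U$ to $V$. It is not the reflection,
since the boxes overlap. If it is the translation, then the lower sides of both
boxes are full, and the tiles overlap. If it is the glide reflection, then
$(0,0),(l,k)\in U$ and $(a,0),(a-l,k)\in V$, contrary to (i) of Lemma \ref{l3}.
If it is the half-turn, then $U\cup V$ contains $[0,a]\times\{k\}$, and we have a
cut.
\end{proof}

The {\it $x$-profile} of a tile is the function whose value at $t$ is the total
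length of its intersection with the line $x=t$. The {\it $y$-profile} is defined
likewise. We disregard the values at the finitely many jumps. The five
$x$-profiles add up to $b$ on $[0,a]$, and the $y$-profiles add up to $a$ on
$[0,b]$.

Let $u(t)$ and $v(t)$ be the lengths of the sections of a tile at distance $t$
from $W$ and from $S$, respectively. Up to translation and reflection, the two
profiles of a tile are $u$ and $v$. The {\it end values} of $u$, its limits at the
ends of its support, are the lengths of the parts of $W$ and $E$ lying in the
tile. Those of $v$ are the corresponding lengths for $S$ and $N$.

\section{Ruling out tiles that meet opposite sides}

\begin{lemma}\label{l5}
No tile meets two opposite sides of $R$.
\end{lemma}

\begin{proof}
Call a tile {\it upright} if it meets the top and the bottom of $R$, and
{\it lying} otherwise. Suppose that there is an upright tile, and choose the
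labels so that $w=b$. An upright tile separates the tiles on its left from those
on its right. It has exactly $m$ convex vertices off the boundary of $R$.

\case{I} {\it all tiles are upright.} Number them from left to right. The reflex
vertices of the first, third and fifth tiles are convex vertices of the other
two. So $3m\le2m$, which is false.

\medskip
In the other cases there is a lying tile. Then $h<w$, and the box of every lying
tile has width $w$ and height $h$.

\case{II} {\it some upright tile $X$ meets neither vertical side of $R$.} As
there is no cut, $S$ and $N$ are not full. So no upright tile meets a vertical
side of $R$, and each of these sides is covered by at least two lying tiles. Hence
there are exactly two tiles on each side of $X$, and their boxes do not overlap by
Lemma \ref{l4}. All reflex vertices of these four tiles are therefore vertices of
$X$. This gives $4m\le m$, which is false.

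\medskip
Thus every upright tile contains a vertical side of $R$. We may assume that the
left side of $R$ is the side $S$ of a tile $T_1$. Then $a>w$, and $S$ is full. We
call $S$ the {\it base}. Since $W$ and $E$ are contacts of $T_1$, every tile
meets them in segments starting at the ends of its base. We call these the
{\it legs}. Let their lengths be $p$ on $W$ and $q$ on $E$, where $p\ge q$. Let
$r$ be the length of the part of $N$ in the tile. Then $r<w$, as $T_1$ is not a
rectangle.

We need the following observation.

\medskip\noindent
$(*)$ {\it Let $U$ and $V$ be lying tiles with the same $x$-range, and let $z$ be
a common endpoint of a leg of $U$ and a leg of $V$. If this leg of $U$ is shorter
than $h$ and $z$ is not on the base of $U$, then $z$ is not on the base of $V$,
and $V$ is the image of $U$ under a half-turn.}

\medskip\noindent
Indeed, a base of $V$ through $z$ would cross $U$. So the legs of $U$ and $V$
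point in opposite directions. Their boxes overlap, so they are not mirror images.

\case{III} {\it $T_1$ is the only upright tile.} The right side of $R$ is covered
by the legs of at least two lying tiles, each with $x$-range $[d,a]$, where
$d=a-w$. Let $i$ of them have contact $W$ there, and let $j$ have contact $E$.
Their left legs do not overlap, and $x=d$ is not a cut. Hence
$ip+jq=w>iq+jp$, so $p>q$ and $i>j$. If $p<h$, then $(*)$ matches the $i$ tiles
with distinct ones among the $j$ tiles, which is impossible. Thus $p=h$. As
$i\ge2$, we have $w\ge2h$. We may assume that the full side $W$ of $T_1$ is on the
bottom of $R$.

We show that $d\ge h$. Suppose $d<h$, and let $B$ be the tile containing $(a,0)$.
Its base lies on the line $y=h$, since otherwise $B$ overlaps $T_1$. Any other
lying tile meeting the bottom would have $[d,h]$ in its $x$-range, and would
overlap $T_1$ or $B$ along its base. So the bottom contact of $B$ is
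$[h,a]\times\{0\}$, and $r=a-h>h$. Every tile then meets $N$ in a segment of
length $r$, starting at the end of $W$. For $T_1$ this is $\{h\}\times[0,r]$,
which crosses the base of $B$.

So $d\ge h>q$. Let $Y$ be the tile whose top contact begins at $x=q$, and let $C$
be the tile containing $(a,b)$. They have the same $y$-range. The tile $Y$ extends
beyond $x=2h$, but does not meet the right side. Thus $i+j\le3$.

\case{III.1} $i+j=3$. The strip $h<x<d$ cannot be covered by $Y$ alone, so $d=h$.
The part of the box of $T_1$ outside $T_1$ is covered by $Y$. Hence every tile
contains all points of its box at distance more than $h$ from $E$. The left side
of the box of $C$ is not full, since it would cross $Y$. So it is $E$, and $C$
contains all points of its box with $x>2h$. Then $C$ overlaps $Y$.

\case{III.2} $i+j=2$. Then $w=2h$, and the right side consists of the sides $W$
of $C$ and of a tile $B$ below $C$. Let $Z$ be the fifth tile. Only $Z$ can cover
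the rest of the box of $B$, so $Z$ does not meet the top.

The tile $Y$ enters the box of $C$. This is clear if $d=h$. If $d>h$, then the
strip $h<x<d$ is covered by $Y$ and $Z$, so $Z$ lies below $y=h$ and only $Y$ can
cover the rest of that box. The full side $W$ of $Y$ cannot cross $C$, so it is on
the left, on the line $x=q$. As $Y$ and $C$ are not mirror images, they are
exchanged by a half-turn. It follows that $a=q+w+r$, and that $Y\cup C$ contains
$[q,a]\times\{h\}$.

If $Z$ met the bottom, the same argument would give $a=h+w+r$. So it does not.
Then the interior of $Z$ meets the line $y=h$, necessarily to the left of $x=q$.
Hence $Z$ lies in the half-plane $x<q+w=a-r$. But $B$ meets its side $N$ only over
$[a-r,a]$, so $Z$ has to reach the line $x=a-r$, a contradiction.

\case{IV} {\it the right side of $R$ is the base of a tile $T_2$.} The remaining
tiles $L_1,L_2,L_3$ are lying. The sum $F$ of their $x$-profiles is symmetric
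about $a/2$.

\case{IV.1} $p>q$. Let $[d,a-d]$ be the smallest interval containing the support
of $F$. If all three tiles had this $x$-range, the end values of $F$ would differ.
So no tile reaches both ends. If exactly one tile reached each end, then these two
would have profiles that are mirror images about $a/2$. The third profile would
be symmetric, contrary to $p\ne q$.

We may therefore assume that $L_1$ and $L_2$ have $x$-range $[d,d+w]$ and that
$L_3$ reaches $x=a-d$. By comparing the end values of $F$ we see that the left
legs of $L_1,L_2$ have length $q$, and the right leg of $L_3$ has length $p=2q$.
The number $d+w$ is interior to the $x$-range of $L_3$. Otherwise the integral of
$F$ over $[d,d+w]$ would be twice its integral over the mirror image of this
interval.

Let $I$ be the set of ordinates of the left legs of $L_1$ and $L_2$, and $J$ that
of the right leg of $L_3$. Note that $a-h>d$. So $I$ and $J$ describe the edges of
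$T_1$ and $T_2$ that are parallel to their bases at distance $d$. Hence $J=I$ or
$J=w-I$. In particular, $I$ is an interval. By $(*)$ the bases of $L_1$ and $L_2$
coincide. If they lie at height $t$, then $I=[t-q,t+q]$, and we may assume that
$h\le t\le w/2$.

The base of $L_3$ lies at the height of an endpoint of $J$. If $J=I$, it crosses
the right leg of $L_1$ or $L_2$. So $J=w-I$ and $t<w/2$. Then $L_3$ lies below the
height $w-t-q+h<w$, and $L_1,L_2$ lie below $t+h<w$. The top is therefore covered
by $T_1$ and $T_2$. This gives $a\le2h<w$, a contradiction.

\case{IV.2} $p=q$. On each horizontal side of $R$, the contacts of the lying
tiles cover the part $p<x<a-p$. These contacts have length $w$ or $r$, and no
lying tile has two of them. There are three possibilities.

\case{IV.2.1} {\it the lying tiles have no contacts.} Then $w<a=2p<2w$, and so
$w-h<p$. We may assume that $L_1$ and $L_2$ both lie above their bases. Their
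$x$-ranges overlap, and the heights of their bases differ by less than $p$. If the
$x$-ranges or these heights are equal, then the tiles overlap. Otherwise the
higher base crosses a leg of the other tile.

\case{IV.2.2} {\it only $L_1$ meets the bottom, and only $L_2$ meets the top.}
The two contacts have the same label. So $L_2$ is the image of $L_1$ under the
half-turn of $R$ or under the reflection in $y=w/2$. In the first case the
$x$-profile of $L_3$ is symmetric. In the second case $F=2f+g$, where $f$ and $g$
are the $x$-profiles of $L_1$ and $L_3$. These have the same support, since
otherwise the end values of $F$ would be $2p$ and $p$. Then $g$ is $f$ or its
mirror image, and the symmetry of $F$ implies that of $f$.

In both cases $u$ is symmetric. Therefore the $y$-profiles of $T_1,T_2,L_1,L_2$
have a sum symmetric about $w/2$. Then the $y$-profile of $L_3$ is symmetric,
contrary to $r<w$.

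\case{IV.2.3} {\it $L_1,L_2$ meet the bottom in this order, and $L_3$ meets the
top} (up to reflection). Then $2r=w$ and $a=2p+w$. The base of $L_3$ is on the
top, and those of $L_1,L_2$ lie side by side on the line $y=h$. If $L_1$ has
$x$-range $[c,c+w]$, then $0<c<a-2w=2p-w<p$. Thus $w-p<p\le h$, and the leg
$\{p\}\times[w-p,w]$ of $L_3$ crosses the base of $L_1$.
\end{proof}

\section{Ruling out tiles with a full side}

By Lemma \ref{l5}, the vertices $(0,0)$, $(a,0)$, $(a,b)$, $(0,b)$ belong to four
distinct tiles $A,B,C,D$, respectively. Each of them meets just two sides of $R$.
The fifth tile $X$ meets at most one side. We assume that it meets no side other
than possibly the bottom.

A side of $R$ not met by $X$ is called {\it simple}. It consists of two contacts,
and the unordered pair of their labels is its {\it type}.

\begin{lemma}\label{l6}
If the left and right sides have the same type, then the $x$-profile of $X$ is
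symmetric. If the top and the bottom are simple and have the same type, then the
$y$-profile of $X$ is symmetric.
\end{lemma}

\begin{proof}
In the first case the $x$-profiles of $A$ and $D$ are the mirror images about
$a/2$ of those of $B$ and $C$, in some order. The sum of all five profiles is
constant. The second case is the same.
\end{proof}

\begin{lemma}\label{l7}
The tiles have no full side.
\end{lemma}

\begin{proof}
Suppose that there is a full side.

\case{I} {\it two opposite sides are full.} Then a tile contains all four corners
of its box. So $m\ge2$, and every contact is a full side. Let $w_U$ be the width
of the box of the tile $U$. Its height is $w+h-w_U$. Let $t\ge0$ be the length of
the contact of $X$. Comparing opposite sides of $R$ we get $w_A+w_D=w_B+w_C$ and
$w_A+w_B+t=w_C+w_D$, that is,
$$w_C-w_A=w_D-w_B=t/2 .$$
If $t>0$, then $A$ and $B$ have height $\max(w,h)$, and the line $y=\max(w,h)$ is
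a cut.

Let $t=0$. If the boxes of $A$ and $C$ overlapped, then $A$ would be both wider
and higher than $B$. The same applies to $B$ and $D$. So the four corner boxes do
not overlap, and all reflex vertices of the corner tiles are vertices of $X$. Thus
$4m\le m+4$, contrary to $m\ge2$.

\case{II} {\it exactly two sides are full, and they are adjacent.} Let them be
$S$ and $W$, where $w\ge h$. Let $r<w$ and $q<h$ be the lengths of the parts of
$N$ and $E$ in a tile. Neither $u$ nor $v$ is symmetric, so opposite simple sides
have different types.

The two contacts of a corner tile are $S$ and $W$, or $S$ and $E$, or $W$ and
$N$. If a tile has contact $N$ or $E$, then the opposite side of its box is full,
and we call it the {\it wall} of the tile. By Lemma \ref{l4}, the possible types
and lengths of a simple side are
$$\begin{array}{c|c|c|c|c|c}
SS&SW&WW&ES&NW&NE\\ \hline
2w&w+h&2h&w+q&h+r&q+r
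\end{array}$$
In particular, $a\le2w$.

Consider a side of type $NW$. The tile with contact $W$ has an edge of length $w$
or $r$ that starts at the common point of the two contacts and runs towards the
wall of the other tile. It cannot reach this wall, which is at distance $h$. So
the edge lies on $N$, and we have:
\begin{equation}\label{e2}
\text{in type $NW$, $r<h$, and the tile with contact $W$ also has contact $S$.}
\end{equation}
The left and right sides have different types and equal lengths. By the table and
\eqref{e2}, there are three cases up to reflection.

\case{II.1} {\it the right side has type $WW$, and the left side has type $ES$ or
$NE$.} The tile with contact $E$ on the left has its wall on $x=w$, and has the
same $y$-range as $B$ or $C$. The wall does not cross that tile, so $a\ge2w$. Then
$a=2w$ and $b=2h$, contrary to (v) of Lemma \ref{l3}.

\case{II.2} {\it the left side has type $ES$, and the right side has type $NW$.}
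Then $b=w+q=h+r$ and $r<h$. Here we allow $X$ to meet either one of the horizontal
sides. So we may assume that the left contact of $A$ is $E$. Then $A$ has box
$[0,w]\times[0,h]$ and wall $\{w\}\times[0,h]$. The box of $D$ is
$[0,h]\times[q,b]$, and its top contact has length $h$ or $q$.

\case{II.2.1} {\it the right contact of $B$ is $N$.} The bottom contacts of $A$
and $B$ are $S$ and $W$. The top contact of $C$ is $S$ by \eqref{e2}. One of the
horizontal sides is simple, so $a=w+h$, and the bottom is simple of type $SW$. The
top cannot have the same type. Hence $X$ meets the top in $[q,h]\times\{b\}$.

This contact is not full, so it is $E$ or $N$, and a full vertical side of $X$
starts at one of its ends. If it started at $x=h$, then $X$ would reach the left
side of $R$. So it lies on $x=q$. If the contact is $E$, then this full side is
$\{q\}\times[q,b]$, and it crosses $D$. If the contact is $N$, then the wall
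$[q,q+w]\times\{r\}$ of $X$ crosses the wall of $A$.

\case{II.2.2} {\it the right contact of $B$ is $W$.} By \eqref{e2} its bottom
contact is $S$, so $a=2w$. The tile $C$ has box $[2w-h,2w]\times[q,b]$ and wall
$\{2w-h\}\times[q,b]$. If $w=h$, then the walls of $A$ and $C$ give a cut. So
$w>h$ and $r>q$. Then $X$ meets the top, and its contact runs from $x=q$ or $x=h$
to $x=2w-h$.

The tile $B$ meets the left side of its box in $\{w\}\times[0,q]$. Therefore the
points just above and to the right of $(w,q)$ belong to $X$. As $b-h=r>q$, the box
of $X$ has width $h$ and $y$-range $[q,b]$. The lowest edge of $X$ containing
$(w,q)$ cannot cross the wall of $A$, so it begins at $(w,q)$. Thus the lower side
of the box is not full, and the upper side is $W$. The box is then
$[2w-2h,2w-h]\times[q,b]$, and the lowest edge is $[w,2w-h]\times\{q\}$. Hence
$w-h=q$. The contact of $X$ begins at $x=2w-2h=2q$, so $h=2q$. This gives
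$r=w+q-h=h$, a contradiction.

\case{II.3} {\it $w=h$, and both vertical sides have types among $SS$, $SW$,
$WW$.} Then $b=2w$. The line $y=w$ is not a cut, so it meets the interior of $X$,
and the bottom is simple. By (v) of Lemma \ref{l3} we have $a<2w$. Hence the top
and the bottom have the types $ES$ and $NW$. A rotation takes us to Case II.2.

\case{III} {\it exactly one side is full.} Let it be $S$, and call it the base.
Let $p,q<h$ be the end values of $u$. Those of $v$ are $w$ and $r<w$, so $v$ is
not symmetric. Each corner tile has its base as one contact, and $W$ or $E$ as the
other. By Lemma \ref{l4}, every simple side contains a base.

Suppose that two opposite simple sides contain one base each. If they have the
same type, then $u$ is symmetric by Lemma \ref{l6}. If not, then $w+p=w+q$. In
either case $p=q$.

\case{III.1} {\it the bottom contains the base of a corner tile.} Then each side
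contains exactly one such base. We may assume that the bases of $A,B,C,D$ are on
the bottom, right, top and left sides, respectively. We have $p=q$, so $a=b=w+p$
and the bottom is simple.

For a corner tile $U$, let $u_U(t)$ be the length of its section at distance $t$
from its contact $W$ or $E$. Thus $u_U(t)$ is $u(t)$ or $u(w-t)$. If $f$ and $g$
are the $x$- and $y$-profiles of $X$, then
$$u_A(t)+u_C(a-t)+f(t)=a-v(t)-v(a-t)=u_B(t)+u_D(a-t)+g(t).$$
If $u$ is symmetric, then $f=g$. If it is not, then $u_A\ne u_C$ and $u_B\ne u_D$
by Lemma \ref{l6}, and so $g(t)$ is $f(t)$ or $f(a-t)$. But one of $f,g$ has equal
end values and the other does not.

\medskip
In the remaining cases the bases of $A$ and $B$ are vertical, and $X$ meets the
bottom. The boxes of $A$ and $B$ are $[0,h]\times[0,w]$ and $[a-h,a]\times[0,w]$.

\case{III.2} {\it the top contains two bases.} Then $p=q$, $a=2w$, $b=w+p$, and
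the contact of $X$ is $[p,2w-p]\times\{0\}$. If it is $W$ or $E$, then the base of
$X$ starts at one of its ends and crosses $A$ or $B$.

If the contact is $S$, then $w=2p$. Choose the unit so that $p=1$. The endpoints
of all five bases are lattice points, so Lemma \ref{l2} applies with $T=A$. It
gives that $5$ divides $ab=12$, which is false.

Let the contact be $N$. Then the base of $X$ is at height $h<b$. If $h\le w$, then
$C$ and $D$ cover the strip $w\le y\le b$. So every tile contains all points of
its box within distance $p$ of its base. Applying this to $A$ and $B$ we see that
the $x$-range of $X$ is $[p,2w-p]$. Then $N$ is full, which it is not.

If $h>w$, then the boxes of $A$ and $B$ overlap, so these tiles are not mirror
images. Hence both $W$ and $E$ occur as contacts, and $\{w\}\times[w,b]$ is an
edge of $D$. It crosses the base of $X$.

\case{III.3} {\it the top contains one base.} We may assume that it is the base of
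$C$. Then $b=2w$, and the right contact of $C$ has length $w$. Let this be $W$, so
that $p=w<h$. By (v) of Lemma \ref{l3} we have $a\ne2w$. Hence the top contact of
$D$ is $E$, $a=w+q$ and $q\ne w$. The edge $\{q\}\times[2w-q,2w]$ of $C$ does not
cross $D$, so $q<w$.

The bottom contacts of $A$ and $B$ have total length less than $w+q$, so both are
$E$. Then $[q,a]\times\{w\}$ is an edge of $B$. It crosses $C$, whose box is
$[q,a]\times[2w-h,2w]$.
\end{proof}

\section{Ruling out tiles without full sides}

We keep the notation $A,B,C,D,X$. By Lemmas \ref{l7} and \ref{l4}, the two tiles
on a simple side are not parallel. So $A$ is parallel to $C$, $B$ is parallel to
$D$, and
$$\max(w,h)<a<w+h,\qquad \max(w,h)<b<w+h .$$

We say that a corner tile {\it uses} the corner of its box that is a vertex of
$R$. The two neighbouring corners of the box do not belong to the tile, as there
are no full sides. Choose the labels so that $w\ge h$ and the corner $O=S\cap W$
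is used. Then every corner tile uses $O$ or $O'=N\cap E$. After a reflection in
$x=a/2$, if necessary, the side $S$ of $A$ is horizontal. The boxes of $A,B,C,D$
are then
$$[0,w]\times[0,h],\quad [a-h,a]\times[0,w],\quad
[a-w,a]\times[b-h,b],\quad [0,h]\times[b-w,b].$$

For a corner tile $U$, let $p_U<w$ be the length of its contact $S$ or $N$, and
let $q_U<h$ be the length of its contact $W$ or $E$. We write $(p_U,q_U)=(p,q)$ if
$U$ uses $O$, and $(p_U,q_U)=(p',q')$ if it uses $O'$. We have
\begin{equation}\label{e3}
a=p_C+q_D,\qquad b=p_B+q_C=p_D+q_A .
\end{equation}

If all four tiles use $O$, then $a=b$, and the quarter-turn of $R$ permutes them.
It leaves $X$ invariant, so $X$ contains all four corners of its box, which is
impossible. Hence both $O$ and $O'$ are used. Every tile contains these two
corners of its box and no others, and meets each side of the box in a segment
starting at one of them. Also $w>h$, since otherwise $C$ and $D$ would violate (i)
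of Lemma \ref{l3}.

\case{I} {\it $X$ does not meet the bottom.} Put $\ep_U=0$ if $U$ uses $O$, and
$\ep_U=1$ otherwise. Let $\alpha=\ep_A-\ep_C$ and $\beta=\ep_B-\ep_D$. If
$\alpha=\beta=0$, then the half-turn of $R$ leaves $X$ invariant. The tiles are
then centrally symmetric, and we can choose the congruences so that all corner
tiles use $O$. This has been excluded.

From \eqref{e3} and $a=p_A+q_B$ we get
$$\alpha(p'-p)+\beta(q'-q)=0,\qquad \beta(p'-p)-\alpha(q'-q)=0 .$$
So $p'=p$, $q'=q$ and $a=b=p+q$. Consider the edge $[w-p,w]\times\{h\}$ of $A$ and
the edge $\{a-h\}\times[w-p,w]$ of $B$. We have $w-p<q<h<w$ and $a-h<w$. As these
edges do not cross, $a-h\le w-p$; that is,
\begin{equation}\label{e4}
w+h\ge a+p .
\end{equation}

The arrangement of the four boxes is invariant under quarter-turns, so we may
assume that the box of $X$ has width $w$. Its distances from the vertical sides of
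$R$ are positive with sum $a-w$. Its distances from the horizontal sides have sum
$a-h>a-w$.

For a side $\sigma$ of $R$, rotate the tiling about the centre so that $\sigma$
becomes the bottom. Let $F_\sigma$ be the indicator function of the image of $X$,
restricted to the strip $0<y<a-w$. Apart from $X$, only the two corner tiles on
$\sigma$ enter this strip. So $F_\sigma=1-G_{\ep}-G'_{\ep'}$ almost everywhere,
where $\ep,\ep'$ belong to these two tiles in counterclockwise order, and the
functions $G_0,G_1,G'_0,G'_1$ do not depend on $\sigma$.

We claim that there are a horizontal and a vertical side of $R$ at the same
distance $\delta>0$ from $X$ with the following property: the rotation taking the
vertical side to the horizontal one maps the edge of $X$ nearest to the former
into the edge nearest to the latter.

Up to a cyclic shift and the exchange of $0$ and $1$, the sequence
$\ep_A\ep_B\ep_C\ep_D$ is $0001$ or $0011$. In the first case two adjacent sides
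have the same function $F_\sigma$. It is nonzero, as one of the sides is vertical,
and the claim follows. In the second case
$$F_{\rm left}+F_{\rm right}=F_{\rm bottom}+F_{\rm top}.$$
So the least distance $\delta$ of $X$ from the vertical sides is also its least
distance from the horizontal sides. Since $2\delta\le a-w<a-h$, only one horizontal
side is at distance $\delta$. Evaluating the identity just above $y=\delta$ proves
the claim.

After a reflection we may assume that the two sides are the bottom and the right
side. The rotation takes $(a-\delta,y)$ to $(y,\delta)$. The box of $X$ is
$[a-\delta-w,a-\delta]\times[\delta,\delta+h]$, and its lowest edge has length
$p$.

Suppose that $X$ contains the lower right corner of its box. Then its lowest edge
contains $(a-\delta,\delta)$ and $(\delta,\delta)$, so $p\ge a-2\delta$. As
$\delta<a-w$, we get $p>2w-a>w+h-a$, contrary to \eqref{e4}. So $X$ contains the
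upper right and the lower left corners. Its lowest edge then contains
$(\delta+h,\delta)$ and $(a-\delta-w,\delta)$. This gives $p\ge w+h-a+2\delta$,
again contrary to \eqref{e4}.

\case{II} {\it $X$ meets the bottom.} Its contact is $[p_A,a-q_B]\times\{0\}$. Fix
an arc joining $O$ to $O'$ through the interior of a tile, and call its copies the
{\it diagonals} of the tiles. Each diagonal divides its box into two
{\it halves}.

The diagonal of $D$ starts at the interior point $(h,b-w)$ of the box of $A$. It
leaves this box through the upper side, without meeting the diagonal of $A$. The
same applies to $B$ and $C$. Therefore:

\medskip\noindent
$(**)$ {\it The upper left half of the box of $A$ has points outside $A$
arbitrarily close to $(h,b-w)$. The lower right half of the box of $C$ has points
outside $C$ arbitrarily close to $(a-h,w)$.}

\case{II.1} {\it $X$ is parallel to $A$.} By (i) of Lemma \ref{l3}, the highest
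edge of $X$ lies in $x\ge w$. Since $a<2w$, the tile $X$ does not contain the
upper left corner of its box. So its box is $[p_A,p_A+w]\times[0,h]$, and its
highest edge has length at most $p_A$. From $p_A+w<a=p_C+q_D<p_C+h$ we get
$$p_C-p_A>w-h>0 .$$
Thus $A$ and $C$ use different corners, the highest edge of $X$ has length $p_A$,
and the contact of $X$ has length $p_C$. Comparing the top and the bottom gives
$q_D-q_B=p_A$, so $B$ and $D$ also use different corners. By \eqref{e3} we have
$|p'-p|=|q'-q|$. Hence $p_C-p_A=p_A$, and $w-h<p_A$.

The diagonals of $A$ and $X$, the contact $[0,p_A]\times\{0\}$ of $A$ and the edge
$[w,w+p_A]\times\{h\}$ of $X$ enclose a region. None of $B,C,D$ can enter it, and
$X$ lies in $x\ge p_A$. So $A$ contains every point with $x<p_A$ in the lower right
half of its box. But $C$ is the translate of $A$ by $(a-w,b-h)$, and thus $(**)$
gives $w-h\ge p_A$, a contradiction.

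\case{II.2} {\it $X$ is parallel to $B$.} By (ii) of Lemma \ref{l3}, applied to
$A$ and $X$, the tile $X$ extends beyond $x=w>a-h$. By (i) of the same lemma, its
highest edge lies in $x\le a-h$. So $X$ does not contain the upper right corner of
its box. Its box is therefore $[a-q_B-h,a-q_B]\times[0,w]$, and its highest edge
has length at most $q_B$. From $w+q_B<a=p_C+q_D<w+q_D$ we get $q_B<q_D$. Thus the
highest edge of $X$ has length $q_B$, and its contact has length $q_D$. Comparing
the top and the bottom gives $p_C=p_A+q_B$, so $A$ and $C$ use different corners.

As in Case II.1, the region between the diagonals of $X$ and $B$ is covered by
these two tiles. So $B$ contains every point with $x>a-q_B$ in the lower left half
of its box. One of $A$ and $C$ uses the same corner as $B$. The congruence from
$B$ to that tile maps the lower left half onto the half named in $(**)$, and maps
the right side of the box into a horizontal side of $R$. Hence $(**)$ gives
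$b-w\ge q_B$. On the other hand, one of $q_A,q_C$ equals $q_B$, so $b<w+q_B$ by
\eqref{e3}.

This contradiction rules out the last case, and Theorem \ref{t1} is proved.
\hfill$\square$

\end{document}
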